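\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\L{{\bf L}}
\def\R{{\mathbb R}}
\def\D{{\cal D}}
\def\C{{\cal C}}
\def\ve{\varepsilon}
\def\tv{\mathop{\mathrm{Tot.Var.}}}
\def\step#1{\medskip\noindent{\bf #1.}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{\bf A Short Proof of the Uniqueness of Liu-Admissible Solutions to Hyperbolic Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a strictly hyperbolic $n\times n$ system of conservation laws, Bressan and De Lellis
proved that a weak solution which stays in the domain of the vanishing viscosity semigroup,
and has only Liu-admissible shocks, is a trajectory of that semigroup. This note gives a
simpler proof. One local estimate, valid at shocks and at continuity points alike, reduces
the theorem to an application of dominated convergence.
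\end{abstract}

\section{Introduction}

Let $f\in\C^2(\R^n,\R^n)$ be a flux whose Jacobian matrix has $n$ real distinct
eigenvalues. This note is concerned with the Cauchy problem
\begin{equation}\label{cl}
u_t+f(u)_x~=~0,
\end{equation}
\begin{equation}\label{data}
u(0,x)~=~\bar u(x).
\end{equation}
By the work of Bianchini and Bressan \cite{BiB}, vanishing viscosity approximations with
small BV data converge to weak solutions of \eqref{cl}. The limits form a semigroup $S$ on an
invariant domain $\D\subset\L^1(\R;\R^n)$, and
\begin{equation}\label{Slip}
\|S_t\bar v-S_s\bar z\|_{\L^1}~\le~L\big(|t-s|+\|\bar v-\bar z\|_{\L^1}\big)
\qquad\hbox{for all } s,t\ge0,\quad \bar v,\bar z\in\D.
\end{equation}

The uniqueness problem is to show that every admissible weak solution satisfies
$u(t)=S_t\bar u$. This was first done in \cite{BG,BLF,BL}, for systems whose fields are genuinely
nonlinear or linearly degenerate, under extra regularity hypotheses such as tame variation or
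tame oscillation. In the presence of a convex entropy these hypotheses were removed in
\cite{CKV} for a class of $2\times2$ systems, and in \cite{BGu} for $n\times n$ systems.
The general case was settled by Bressan and De Lellis \cite{BDL}.

The proof in \cite{BDL} follows a scheme that goes back to \cite{BGlimm}. At a fixed time $\tau$,
the real line is divided into neighborhoods of large jumps and intervals of small variation.
Both $u$ and the trajectory starting from $u(\tau)$ are compared with Riemann solutions on the
former, and with solutions of linear systems on the latter. The difficulty is to keep the
variation of $u$ small on these intervals after time $\tau$. For this, the jump set is covered by
countably many Lipschitz graphs, and $\tau$ is taken to be a Lebesgue point of the variation
between any two curves of a countable family. The argument then continues as in \cite{BGu}.

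Our purpose is to give a proof which needs no partition, no covering by curves and no Lebesgue
times. We work with the $x$-primitive of the difference between $u$ and the trajectory starting
from $u(\tau)$. On any box of size $h$, this primitive is bounded by the product of two factors:
\begin{itemize}
\item[(i)] the local variation of $u$, which need not be small, but is summable over the boxes;
\item[(ii)] the mean size of the difference itself, which tends to zero when the box shrinks
to an admissible shock or to a point of approximate continuity.
\end{itemize}
Hence dominated convergence with respect to the measure $|D_xu|$ applies.

Let $M$ be a bound for the total variation of the functions in $\D$. Since these functions are
integrable, their values lie in the ball $B\doteq\{|u|\le M/2\}$. We always use right-continuous
representatives. The hypotheses on the solution are those of \cite{BDL}.

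\begin{itemize}
\item[{\bf (A1)}] {\bf (Weak solution)} {\it The map $u:[0,T]\to\D$ is continuous in $\L^1$,
satisfies $u(0)=\bar u$, and solves \eqref{cl} in the sense of distributions on $\,]0,T[\,\times\R$.}
\end{itemize}

Given states $u^\pm$ and a speed $\lambda$, set
\begin{equation}\label{U}
U(s,y)~\doteq~\begin{cases}u^-&\hbox{if } y<\lambda s,\\ u^+&\hbox{if } y>\lambda s.\end{cases}
\end{equation}
Suppose that at a point $(t,x)$ of the open strip
\begin{equation}\label{blow}
\lim_{r\to0+}~\frac1{r^2}\int_{-r}^r\int_{-r}^r\big|u(t+s,x+y)-U(s,y)\big|\,dy\,ds~=~0.
\end{equation}
Then $(t,x)$ is called a point of approximate continuity if $u^-=u^+$, and of approximate jump
otherwise. In the second case $U$ is a weak solution, so $u^+$ lies on one of the $n$ shock curves
through $u^-$. Write this curve as $\sigma\mapsto\Psi(\sigma)$, with $\Psi(0)=u^-$ and
$\Psi(\bar\sigma)=u^+$, and let $\lambda(\sigma)$ be the speed of the shock joining $u^-$ to
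$\Psi(\sigma)$.

\begin{itemize}
\item[{\bf (A2)}] {\bf (Liu condition \cite{Liu})} {\it At each approximate jump of $u$, one has
$\lambda(\bar\sigma)\le\lambda(\sigma)$ for every $\sigma$ between $0$ and $\bar\sigma$.}
\end{itemize}

\begin{theorem}[Bressan and De Lellis]\label{main}
Assume that \eqref{cl} is strictly hyperbolic and that $u$ satisfies {\bf (A1)} and {\bf (A2)}.
Then $u(t)=S_t\bar u$ for all $t\in[0,T]$.
\end{theorem}

Besides \eqref{Slip}, the proof uses two standard properties of $S$. As in \cite{BDL}, the bound
$M$ is small. Thus \cite[Theorem 1]{BiB} defines $S_t\bar v$ for every $\bar v:\R\to B$ with
total variation at most $M$, whether or not it is integrable.

\begin{itemize}
\item[{\bf (S1)}] {\it On such data $S_t$ commutes with translations. Moreover, for some
$\beta>0$ and all $a<b$, $t\ge 0$,}
\begin{equation}\label{loc}
\int_a^b|S_t\bar v-S_t\bar z|\,dx~\le~L\int_{a-\beta t}^{b+\beta t}|\bar v-\bar z|\,dx.
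\end{equation}
\item[{\bf (S2)}] {\it If the function $U$ in \eqref{U}, with $u^\pm\in B$, is a constant or a
Liu-admissible shock, then $S_tU(0,\cdot)=U(t,\cdot)$ for all $t\ge0$.}
\end{itemize}
The first is $\L^1$ stability combined with finite propagation speed \cite[Section 13]{BiB}.
The second holds because $S$ selects the unique Liu-admissible solution of a Riemann problem;
see \cite{Bi} and \cite[Section 14]{BiB}.

Several ingredients of the proof are borrowed. Freezing the coefficients, and the error formula
in step 5, come from \cite{BGlimm,Bbook}. The blow-up in step 2 is classical
\cite[Theorem 2.6]{Bbook}, and the averaging that gives \eqref{osc} appears in \cite{BGu}.
Interpolation between a weak norm and the total variation, as in step 4, is used in
\cite{NT} and \cite[Lemma 2.1]{BCS}. That the theorem depends only on abstract properties
of $S$ was pointed out in \cite[Theorem 2.12]{CGM}, on the basis of the proof in \cite{BDL}.
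What appears to be new is the product estimate \eqref{key} and its use in place of the
decomposition described above.

\section{Proof of the theorem}

After rescaling time, we may assume that \eqref{loc} holds with $\beta=1$ and that the
eigenvalues of $Df$ on $B$ lie in $[-1,1]$. The letter $C$ denotes constants depending
only on $f$, $M$ and $L$.

\step{1} We start with two elementary bounds. Let $z$ be either $u$ or a trajectory of $S$ in
$\D$. Since $z$ is a weak solution, continuous in time with values in $\L^1$, for $\tau\le t$ we have
\begin{equation}\label{cons}
z(t)-z(\tau)~=~-\partial_x\int_\tau^t f(z(s))\,ds
\end{equation}
as distributions on $\R$. Consequently, for every open interval $I$,
\begin{equation}\label{time}
\int_I|z(t)-z(\tau)|\,dx~\le~C\int_\tau^t\tv\{z(s);I\}\,ds.
\end{equation}
In particular $u$ is Lipschitz continuous with values in $\L^1$, and is a BV function of $(t,x)$.

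Next, apply \eqref{loc} on $[a,b-\rho]$ to $\bar v\in\D$ and its translate $\bar v(\cdot+\rho)$.
Dividing by $\rho$ and letting $\rho\to0+$, we get
\begin{equation}\label{tame}
\tv\{S_t\bar v;\,]a,b[\,\}~\le~L\cdot\tv\{\bar v;\,]a-t,b+t[\,\}.
\end{equation}

\step{2} For $0\le\tau\le s\le T$ let $w^\tau(s)\doteq u(s)-S_{s-\tau}u(\tau)$. We measure
the error near a point $(t,x)$, at scale $h>0$, by
$$
\eta_h(t,x)~\doteq~\max\left\{\frac1h\int_{x-5h}^{x+5h}|w^\tau(s,y)|\,dy\,;~~
\tau,s\in[0,T],~~t-h\le\tau\le s\le t+h\right\}.
$$
This function is continuous, and $0\le\eta_h\le10M$. Let $\mu_t\doteq|D_xu(t,\cdot)|$, a measure
on $\R$ of mass at most $M$, and define
$$
R_h(t)~\doteq~\int_\R\eta_h(t,x)\,d\mu_t(x).
$$
By lower semicontinuity of the total variation, $R_h$ is lower semicontinuous, hence measurable.
The same is true of the corresponding integrals over open intervals. We claim that
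\begin{equation}\label{R}
\lim_{h\to0+}\int_0^TR_h(t)\,dt~=~0.
\end{equation}
By dominated convergence, first in $x$ and then in $t$, it is enough to show that for a.e.~$t$
one has $\eta_h(t,x)\to0$ at every $x$.

By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, at every point outside a set of zero
one-dimensional Hausdorff measure, the blow-ups of the BV function $u$ converge in $\L^1_{loc}$ to
a constant or to a single jump across a line. This line cannot be $\{t=0\}$, because the limit is
a weak solution. The exceptional set projects onto a Lebesgue null set of times. So for a.e.~$t$
and every $x$, the limit \eqref{blow} holds for some $U$ as in \eqref{U}. By {\bf (A2)}, $U$ is
a constant or a Liu-admissible shock.

Fix such a point and put $V(s,y)\doteq U(s-t,y-x)$. For small $h$ consider
$$
d_h(\sigma)~\doteq~\frac1h\int_{x-7h}^{x+7h}\big|u(t+h\sigma,y)-V(t+h\sigma,y)\big|\,dy,
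\qquad\sigma\in[-1,1].
$$
These functions tend to zero in $\L^1([-1,1])$ by \eqref{blow}. By step 1 they have a common
Lipschitz constant, so they tend to zero uniformly. Now {\bf (S1)} and {\bf (S2)} give
$V(s)=S_{s-\tau}V(\tau)$, whence
$$
w^\tau(s)~=~\big[u(s)-V(s)\big]+\big[S_{s-\tau}V(\tau)-S_{s-\tau}u(\tau)\big].
$$
Using \eqref{loc} with $s-\tau\le2h$, we find $\eta_h(t,x)\le(1+L)\max d_h\to0$. This proves \eqref{R}.

\step{3} We come to the main estimate. Fix $0\le\tau<\tau+h\le T$. For $t\in[\tau,\tau+h]$ write
$$
v(t)\doteq S_{t-\tau}u(\tau),\qquad w\doteq u-v,\qquad W(t,x)\doteq\int_{-\infty}^xw(t,x')\,dx'.
$$
The function $W$ is Lipschitz continuous and vanishes at $t=\tau$. It satisfies $W_x=w$ and, by
\eqref{cons}, $W_t=f(v)-f(u)$ almost everywhere. Given any $y\in\R$, let
$$
c\doteq u(\tau,y),\qquad I\doteq\,]y-2h,\,y+2h[\,,\qquad J\doteq\,]y-3h,\,y+3h[\,.
$$
Freezing the coefficients at the state $c$, we obtain
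$$
W_t+Df(c)\,W_x~=~G~\doteq~\int_0^1\Big[Df(c)-Df\big(\theta u+(1-\theta)v\big)\Big]w\,d\theta,
$$
where $|G|\le C\big(|u-c|+|v-c|\big)|w|$. If $\ell_i$ is a left eigenvector of $Df(c)$ with
eigenvalue $\lambda_i$, then for a.e.~$x$
$$
\ell_i\cdot W(\tau+h,x)~=~\int_\tau^{\tau+h}\ell_i\cdot G\big(t,\,x-\lambda_i(\tau+h-t)\big)\,dt.
$$
By strict hyperbolicity, the unit vectors $\ell_i$ form a basis which is uniformly nondegenerate for
$c\in B$. Since $|\lambda_i|\le1$, it follows that
\begin{equation}\label{prod}
\int_{y-h}^{y+h}|W(\tau+h,x)|\,dx~\le~C\max_{s\in[\tau,\tau+h]}\|w(s)\|_{\L^1(I)}\cdot
\int_\tau^{\tau+h}\Big(\|u(t)-c\|_{\L^\infty(I)}+\|v(t)-c\|_{\L^\infty(I)}\Big)dt.
\end{equation}

To bound the last integral, let $z$ be $u$ or $v$, so that $z(\tau)=u(\tau)$. For $x,x'\in I$ we have
$$
|z(t,x)-c|~\le~\tv\{z(t);I\}+|z(t,x')-z(\tau,x')|+\mu_\tau(I).
$$
Averaging over $x'\in I$ and using \eqref{time} gives
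\begin{equation}\label{osc}
\|z(t)-c\|_{\L^\infty(I)}~\le~\tv\{z(t);I\}+\frac Ch\int_\tau^{\tau+h}\tv\{z(s);I\}\,ds+\mu_\tau(I).
\end{equation}
Here $\tv\{u(t);I\}\le\mu_t(J)$, while $\tv\{v(t);I\}\le L\mu_\tau(J)$ by \eqref{tame}. The last
integral in \eqref{prod} is therefore at most
$C\int_\tau^{\tau+h}\big(\mu_\tau(J)+\mu_t(J)\big)\,dt$.

By the definition of $\eta_h$, the maximum in \eqref{prod} is at most $h\,\eta_h(t,x)$ for
{\it every} $(t,x)\in[\tau,\tau+h]\times J$. We can thus move it inside the integrals and conclude
\begin{equation}\label{key}
\int_{y-h}^{y+h}|W(\tau+h,x)|\,dx~\le~Ch\int_\tau^{\tau+h}
\left(\int_J\eta_h(\tau,x)\,d\mu_\tau(x)+\int_J\eta_h(t,x)\,d\mu_t(x)\right)dt.
\end{equation}

\step{4} Integrate \eqref{key} over $y\in\R$. Fubini's theorem produces a factor $2h$ on the
left and a factor $6h$ on the right, so that
\begin{equation}\label{W}
\|W(\tau+h)\|_{\L^1}~\le~Ch\int_\tau^{\tau+h}\big(R_h(\tau)+R_h(t)\big)\,dt.
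\end{equation}
To return from $W$ to $w$, note that at time $\tau+h$, for any $\rho>0$,
$$
w(x)~=~\frac{W(x+\rho)-W(x)}\rho+\frac1\rho\int_0^\rho\big(w(x)-w(x+r)\big)\,dr.
$$
Since $\tv\{w\}\le2M$, this implies $\|w\|_{\L^1}\le\frac2\rho\|W\|_{\L^1}+M\rho$. Take
$\rho=\ve h$ with $\ve>0$. Then \eqref{W} yields
$$
\frac{\|u(\tau+h)-S_hu(\tau)\|_{\L^1}}h~\le~M\ve+\frac C{\ve h}\int_\tau^{\tau+h}\big(R_h(\tau)+R_h(t)\big)\,dt.
$$
Integrating in $\tau$, we arrive at
$$
E(h)~\doteq~\int_0^{T-h}\frac{\|u(\tau+h)-S_hu(\tau)\|_{\L^1}}h\,d\tau
~\le~MT\ve+\frac C\ve\int_0^TR_h(t)\,dt.
$$
Since $\ve$ is arbitrary, \eqref{R} shows that $E(h)\to0$ as $h\to0+$.

\step{5} Finally, fix $t\in\,]0,T]$ and set $g(\tau)\doteq S_{t-\tau}u(\tau)$. By \eqref{Slip}
and the semigroup property, the map $g:[0,t]\to\L^1$ is continuous and
$$
\|g(\tau+h)-g(\tau)\|_{\L^1}~\le~L\,\|u(\tau+h)-S_hu(\tau)\|_{\L^1}.
$$
Therefore
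$$
\left\|\frac1h\int_{t-h}^tg(\tau)\,d\tau-\frac1h\int_0^hg(\tau)\,d\tau\right\|_{\L^1}
=~\left\|\int_0^{t-h}\frac{g(\tau+h)-g(\tau)}h\,d\tau\right\|_{\L^1}\le~L\,E(h).
$$
Letting $h\to0+$ gives $g(t)=g(0)$, that is, $u(t)=S_t\bar u$. \qed

\end{document}
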